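\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_n}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\MC}{\mathcal M}
\newcommand{\EC}{\mathcal E}
\newcommand{\FC}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}

\title{A short proof of the level-0 decomposition\\ of the $q$-deformed Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takemura and Uglov constructed a level-0 action of $U_q(\sll)$ on the $q$-deformed
Fock space and decomposed it into irreducible tensor products of fundamental modules.
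We derive both the action and the decomposition from one factorization of the finite
wedge product, for the full range of parameters. A count of dominant $\ell$-weights
then gives the irreducibility and the Drinfeld polynomials.
\end{abstract}

\section{Introduction}

The $q$-deformed spin Calogero--Sutherland model of Bernard, Gaudin, Haldane and
Pasquier \cite{BG} has commuting Hamiltonians and a level-0 symmetry $U_q(\sll)$.
Its space of states is the finite $q$-wedge product of Kashiwara, Miwa and Stern
\cite{KMS}. Takemura and Uglov \cite{TU} showed that the Hamiltonians and the symmetry
survive the passage to the Fock space, and they found the irreducible components.

This action was later extended to the quantum toroidal algebra \cite{VV,STU}. The
toroidal Fock module can also be constructed on a base of partitions \cite{FJMM}, or in
the $K$-theory of quiver varieties. To draw conclusions about wedges from such a model
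one needs an identification like that of Nagao \cite{N}, which itself uses the limit
of \cite{TU} and the non-symmetric Macdonald polynomials.

The proof in \cite{TU} has three separate parts. The finite wedge product is decomposed
by means of the non-symmetric Macdonald polynomials and the formulas for the Hecke
algebra action on them. The limit is obtained from a calculation with Cherednik's
operators. The irreducibility is quoted from the theory of Akasaka and Kashiwara
\cite{AK}, which reduces it to pairs of factors and to the poles of $R$-matrices.

Our aim is to merge the first two parts and to replace the third by a direct count.
Call the factors of a wedge that carry the same power of $z$ a \emph{shell}. Modulo
lower wedges, a last shell of length $j$ splits off as a tensor factor $\wedge^j\C^n$
(Proposition \ref{p:shell}). For $j=n$ the factor is trivial, and this gives the limit.
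Removing the shells one after another gives a filtration by tensor products of
fundamental modules, which the Hamiltonians split. Each of these tensor products has
only one dominant $\ell$-weight, hence only one composition factor. No Macdonald
polynomials or $R$-matrices enter this argument. The Macdonald base of \cite{TU} is
recovered afterwards from the definition of these polynomials alone.

The ingredients have the following sources. The calculation behind Proposition
\ref{p:shell} is that of \cite[Lemmas 2--4]{TU}, where it is applied only to full
shells; we prove it again, and the point here is to apply it to every shell. The limit
is described by appending full shells, as in \cite{STU,N}. Diagonalization by
triangularity is the classical method of Sutherland and Macdonald. Counting dominant
$\ell$-weights is a standard device in the theory of $q$-characters \cite{FR,FM}.
Apart from the facts needed to state the theorem, we quote one result:
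$\ell$-weights multiply in tensor products \cite{FR}.

Sec.~2 fixes the notation and states the theorem. Sec.~3 treats the finite wedge
product, sec.~4 the limit, and sec.~5 the decomposition of the Fock space. The count of
$\ell$-weights is in the Appendix.

\section{Preliminaries}

Fix $n\ge2$ and $p,q\in\C^\times$, where either $q=1$ or $q$ is not a root of unity.
As in \cite{TU}, $p$ is called \emph{generic} if $p\notin q^{2\mathbb Q_{\ge0}}$,
that is, if
\begin{equation}\label{e:gen}
p^a\ne q^{2b}\qquad\text{for all integers } a\ge1,\ b\ge0 .
\end{equation}

\subsection{Affine Hecke algebra}

The algebra $\widehat H_N$ has generators $T_1,\dots,T_{N-1}$ satisfying the braid
relations, and commuting invertible generators $y_1,\dots,y_N$, with
\[
(T_i-q)(T_i+q^{-1})=0,\qquad T_iy_iT_i=y_{i+1},\qquad T_iy_j=y_jT_i\quad(j\ne i,i+1).
\]
The \emph{Hamiltonians} $h_l^{(N)}=y_1^l+\dots+y_N^l$, $l\in\Z\setminus\{0\}$,
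are central.

On $R_N=\C[z_1^{\pm1},\dots,z_N^{\pm1}]$ let $\sigma_{ij}$ exchange $z_i$ and $z_j$,
let $p^{D_i}$ replace $z_i$ by $pz_i$, and put
\[
g_{ij}=\frac{q^{-1}z_i-qz_j}{z_i-z_j}(\sigma_{ij}-1)+q,\qquad
\xi_{ij}=\sigma_{ij}g_{ij}.
\]
Cherednik's action of $\widehat H_N$ on $R_N$ \cite{Ch,BG,STU} is given by
$T_i=g_{i,i+1}$ and
\begin{equation}\label{e:y}
y_i=y_i^{(N)}=q^{1-N}\,\xi_{i,i+1}^{-1}\cdots\xi_{i,N}^{-1}\;p^{D_i}\;
\xi_{1,i}\cdots\xi_{i-1,i}.
\end{equation}
It preserves the total degree.

For generic $p$ and non-decreasing $\mm\in\Z^N$, the non-symmetric Macdonald polynomial
$\Phi^\mm$ \cite{Ch} is the joint eigenvector of the $y_i$ of the form
\begin{equation}\label{e:mac}
\Phi^\mm=z^\mm+\sum_{\lambda^+\prec\mm^+}c_\lambda z^\lambda .
\end{equation}
Here $\lambda^+$ is the non-increasing rearrangement of $\lambda$, and $\prec$ is the
strict dominance order.

\subsection{Finite $q$-wedge product}

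Let $U$ be the level-0 quotient of $U_q(\sll)$, with Chevalley generators
$E_i,F_i,K_i^{\pm1}$ ($i\in\Z/n\Z$), the relation $K_0\cdots K_{n-1}=1$, and the coproduct
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i .
\]
At $q=1$ we take $U=U(\mathfrak{sl}_n[t^{\pm1}])$. Let $V=\C^n$ have the base
$v_1,\dots,v_n$ and matrix units $e_{ij}$, with indices read modulo $n$. The evaluation
module $V_a$ is $V$ with the action
\[
E_i=a^{\delta_{i0}}e_{i,i+1},\qquad F_i=a^{-\delta_{i0}}e_{i+1,i},\qquad
K_i=q^{e_{ii}-e_{i+1,i+1}} .
\]
Let $S_i$ act in the factors $i,i+1$ of $V^{\otimes N}$ as
\[
S=-q^{-1}\sum_\alpha e_{\alpha\alpha}\otimes e_{\alpha\alpha}
+(q-q^{-1})\sum_{\alpha<\beta}e_{\alpha\alpha}\otimes e_{\beta\beta}
-\sum_{\alpha\ne\beta}e_{\alpha\beta}\otimes e_{\beta\alpha}.
\]
If $R$ is an $\widehat H_N$-module, then $U$ acts on $R\otimes V^{\otimes N}$ by the
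formulas for $V_{a_1}\otimes\dots\otimes V_{a_N}$, with $a_i$ replaced by $y_i^{-1}$.
This action descends to the quotient by $\sum_i\operatorname{Im}(T_i-S_i)$
\cite{BG}, \cite[\S4.2]{CP}, and commutes there with the Hamiltonians.
We need two cases.

First take $N=j\le n$ and $R=\C$, with $T_i=q$ and $y_i^{-1}=aq^{2-2i}$. The result is
the module $V[a,j]$. It is the quotient of
$V_a\otimes V_{aq^{-2}}\otimes\dots\otimes V_{aq^{2-2j}}$ by the relations
\begin{equation}\label{e:ext}
v_\alpha\wedge v_\alpha=0,\qquad v_\alpha\wedge v_\beta=-q\,v_\beta\wedge v_\alpha
\quad(\alpha<\beta)
\end{equation}
in adjacent factors. The wedges with decreasing labels form a base, and their weights
are distinct. In particular $V[a,n]$ is the trivial module.

Next take $R=R_N$. The result is the $q$-wedge product $\wedge^NV(z)$; we put
$\wedge^0V(z)=\C$. Write $\Lambda$ for the quotient map,
$v_\ee=v_{\ep_1}\otimes\dots\otimes v_{\ep_N}$, and
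\[
w(\mm,\ee)=\Lambda(z^\mm\otimes v_\ee)=z^{m_1}v_{\ep_1}\wedge\dots\wedge z^{m_N}v_{\ep_N}.
\]
A \emph{shell} of a non-decreasing sequence $\mm$ is a maximal run of equal entries.
The $k$-th shell occupies the places $r_{k-1}<i\le r_k$, where $r_0=0$. Let $\MC_N$ be
the set of non-decreasing $\mm\in\Z^N$ whose shells have length at most $n$. Let
$\EC(\mm)$ be the set of $\ee\in\{1,\dots,n\}^N$ that strictly decrease along each
shell. The \emph{normally ordered} wedges $w(\mm,\ee)$, with $\mm\in\MC_N$ and
$\ee\in\EC(\mm)$, form a base of $\wedge^NV(z)$ \cite{KMS}. For $\mm\in\MC_N$ put
\begin{equation}\label{e:W}
W^\mm=\bigotimes_{k\ge1} V[p^{-m_{r_k}}q^{2r_k-2},\,r_k-r_{k-1}],\qquad
h_l(\mm)=\sum_{i=1}^N p^{lm_i}q^{2l(1-i)} .
\end{equation}

\subsection{Semi-infinite wedge product}

Fix $M\in\Z$ and put $u_{\ep-nm}=z^mv_\ep$. The vacuum
$|M\rangle=u_M\wedge u_{M-1}\wedge\cdots$ has the exponents
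$m_i^0=\lceil (i-M)/n\rceil$. Let $\MC[M]$ be the set of non-decreasing sequences
$\mm=(m_1,m_2,\dots)$ with shells of length at most $n$ and with $m_i=m_i^0$ for large
$i$. The Fock space $\FC_M$ has the base $w(\mm,\ee)$, $\mm\in\MC[M]$, $\ee\in\EC(\mm)$
\cite{KMS}. The definition of $W^\mm$ extends to $\MC[M]$, since almost all the factors
are trivial. We write $\mm^{(N)}=(m_1,\dots,m_N)$.

Since $m_{i+n}\ge m_i+1$ and $m^0_{i+n}=m^0_i+1$, the differences $\delta_i=m_i^0-m_i$,
which vanish for large $i$, satisfy
\begin{equation}\label{e:delta}
\delta_i\ge\delta_{i+n}\ge0 .
\end{equation}
The number $\|\mm\|=\sum_i\delta_i$ defines a grading $\FC_M=\bigoplus_{d\ge0}\FC_M^d$.

Call $N$ \emph{admissible for $d$} if $N\equiv M \pmod n$ and $N\ge nd$. For such $N$
let $V_M^{N,d}\subset\wedge^NV(z)$ be spanned by the normally ordered wedges with all
$m_i\le (N-M)/n$ and $\sum_{i\le N}(m_i^0-m_i)=d$. Put
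\[
\iota_N:V_M^{N,d}\to\FC_M^d,\quad f\mapsto f\wedge|M-N\rangle,\qquad\qquad
g_l^{(N)}=h_l^{(N)}-h_l(m_1^0,\dots,m_N^0).
\]
The results of \cite[secs.~4 and 5]{TU} read as follows.

\begin{thm}[Takemura--Uglov]
{\rm(i)} Let $p\in\C^\times$ be arbitrary and $N$ admissible for $d$. Then $V_M^{N,d}$
is stable under $U$ and the $g_l^{(N)}$, the map $\iota_N$ is bijective, and the
operators transported to $\FC_M^d$ do not depend on $N$. They define a level-0 action
$U_0$ on $\FC_M$, and operators $g_l$ commuting with $U_0$ and with each other.

\smallskip\noindent
Now let $p$ be generic. For $\mm\in\MC[M]$ let $\FC_M^\mm$ be the joint eigenspace of
the $g_l$ with the eigenvalues
\begin{equation}\label{e:ev}
\sum_{i\ge1}\bigl(p^{lm_i}-p^{lm_i^0}\bigr)q^{2l(1-i)} .
\end{equation}

\noindent{\rm(ii)} We have $\FC_M=\bigoplus_{\mm\in\MC[M]}\FC_M^\mm$, and
$\FC_M^\mm\cong W^\mm$ under $U_0$.

\smallskip\noindent
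{\rm(iii)} The module $\FC_M^\mm$ is irreducible, with the Drinfeld polynomials
\begin{equation}\label{e:P}
P_i(u)=\prod_{k:\ r_k-r_{k-1}=i}\bigl(u-p^{m_{r_k}}q^{-r_k-r_{k-1}}\bigr),
\qquad 1\le i<n .
\end{equation}

\noindent{\rm(iv)} If $N$ is admissible for $\|\mm\|$, the vectors
$\Lambda(\Phi^{\mm^{(N)}}\otimes v_\ee)\wedge|M-N\rangle$, $\ee\in\EC(\mm^{(N)})$,
form a base of $\FC_M^\mm$.
\end{thm}

\section{Decomposition of the finite wedge product}

In this section a \emph{submodule} is a subspace stable under both $U$ and the
Hamiltonians.

\subsection{Removal of the last shell}

Here $p\in\C^\times$ is arbitrary. A \emph{contraction} of $\lambda\in\Z^N$ replaces two
entries by two integers that lie strictly between them and have the same sum. Call
$\Gamma\subset\Z^N$ \emph{closed} if it is stable under permutations and contractions.
Let $R_\Gamma$ be the span of the $z^\lambda$ with $\lambda\in\Gamma$, and let
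$A_\Gamma=\Lambda(R_\Gamma\otimes V^{\otimes N})$.

\begin{lemma}\label{l:closed}
If $\Gamma$ is closed, then $R_\Gamma$ is stable under all $\xi_{ij}^{\pm1}$, and
$A_\Gamma$ is a submodule. The normally ordered $w(\mm,\ee)$ with $\mm\in\Gamma$ form
a base of $A_\Gamma$.
\end{lemma}

\begin{proof}
The operator $g_{ij}$ acts as $q$ on polynomials symmetric in $z_i,z_j$. Summing a
geometric progression gives
\begin{equation}\label{e:g}
g_{ij}\,z_i^az_j^b=q^{-1}z_i^bz_j^a-(q-q^{-1})\sum_{a<c<b}z_i^cz_j^{a+b-c}\qquad(a<b).
\end{equation}
So $R_\Gamma$ is stable under $g_{ij}$ and $g_{ij}^{-1}=g_{ij}-q+q^{-1}$, hence under
$\xi_{ij}^{\pm1}$ and $y_i^{\pm1}$. Thus $A_\Gamma$ is a submodule.

It remains to express $\Lambda(z^\lambda\otimes v)$, $\lambda\in\Gamma$, through the
stated wedges. We use induction on $\sum\lambda_i^2$, which contractions decrease, and
then on the number of inversions of $\lambda$. Suppose that $\lambda_i>\lambda_{i+1}$,
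and let $\mu$ be $\lambda$ with these entries exchanged. By \eqref{e:g},
$\Lambda(z^\lambda\otimes v)$ equals
$q\Lambda(T_iz^\mu\otimes v)=q\Lambda(z^\mu\otimes S_iv)$ up to terms with contracted
exponents, and the induction applies. Suppose instead that $\lambda$ is non-decreasing.
Then $T_iz^\lambda=qz^\lambda$ whenever $\lambda_i=\lambda_{i+1}$. So the relations
\eqref{e:ext} hold inside each shell, and they reduce $w(\lambda,\ee)$ to zero or to a
multiple of a normally ordered wedge with the same exponents.
\end{proof}

The set $\Gamma(m,j)$ of all $\lambda\in\Z^N$ with entries $\le m$, at most $j$ of them
equal to $m$, is closed. Put $A^N_{m,j}=A_{\Gamma(m,j)}$ and $A^N_m=A^N_{m,N}$.

\begin{prop}\label{p:shell}
Let $1\le j\le\min(n,N)$ and $N'=N-j$. The map
\begin{gather*}
A^{N'}_{m-1}\otimes V[p^{-m}q^{2N-2},j]\longrightarrow A^N_{m,j}/A^N_{m,j-1},\\
f\otimes(v_{\ep_1}\wedge\dots\wedge v_{\ep_j})\longmapsto
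f\wedge z^mv_{\ep_1}\wedge\dots\wedge z^mv_{\ep_j}
\end{gather*}
is an isomorphism of $U$-modules. It identifies $h_l^{(N)}$ with
$h_l^{(N')}+p^{lm}\sum_{N'<i\le N}q^{2l(1-i)}$.
\end{prop}

\begin{proof}
The map is well defined because \eqref{e:ext} holds inside a shell. By Lemma
\ref{l:closed} it takes a base to a base.

Let $Z=(z_{N'+1}\cdots z_N)^m$, and let $\varphi\in R_{N'}$ have all its exponents
$<m$. A contraction that involves an entry $m$ reduces the number of such entries.
Hence, by \eqref{e:g}, for $i<k$ we have in $R_{\Gamma(m,j)}/R_{\Gamma(m,j-1)}$
\[
\xi_{ik}(\varphi Z)=
\begin{cases}
(\xi_{ik}\varphi)Z, & k\le N',\\
q^{-1}\varphi Z, & i\le N'<k,\\
q\,\varphi Z, & N'<i .
\end{cases}
\]
Substitution in \eqref{e:y} gives, in the same quotient,
\begin{align*}
y_i^{(N)}(\varphi Z)&=q^{1-N}q^{j}q^{N'-1}\bigl(y_i^{(N')}\varphi\bigr)Z
=\bigl(y_i^{(N')}\varphi\bigr)Z && (i\le N'),\\
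y_{N'+t}^{(N)}(\varphi Z)&=q^{1-N}q^{t-j}\,p^m\,q^{-N'}q^{t-1}\varphi Z
=p^mq^{2(t-N)}\varphi Z && (1\le t\le j).
\end{align*}
Thus the first $N'$ operators $y_i$ act as they do for $N'$ particles. The inverses of
the last $j$ act by the scalars $a,aq^{-2},\dots,aq^{2-2j}$, where $a=p^{-m}q^{2N-2}$.
Both assertions now follow from the definitions of the $U$-action and of $h_l^{(N)}$.
\end{proof}

\subsection{Eigenspaces of the Hamiltonians}

For $\mm\in\MC_N$ let $E^\mm\subset\wedge^NV(z)$ be the joint eigenspace of the
$h_l^{(N)}$ with the eigenvalues $h_l(\mm)$.

\begin{prop}\label{p:eig}
Let $p$ be generic.

{\rm(a)} The numbers $h_l(\mm)$ determine $\mm\in\MC_N$.

{\rm(b)} The space $E^\mm$ is homogeneous of degree $\sum m_i$ and is isomorphic to
$W^\mm$. Moreover $A^N_m=\bigoplus_{m_N\le m}E^\mm$.

{\rm(c)} The vectors $\Lambda(\Phi^\mm\otimes v_\ee)$, $\ee\in\EC(\mm)$, form a base
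of $E^\mm$.
\end{prop}

\begin{proof}
(a) Suppose that $h_l(\mm)=h_l(\nn)$ for all $l$. Then the multisets
$\{p^{m_i}q^{-2i}\}$ and $\{p^{n_i}q^{-2i}\}$ have the same power sums, so they
coincide. If $\mm\ne\nn$, let $i$ be the first place where they differ, say $m_i<n_i$.
After cancelling the first $i-1$ terms we find $p^{m_i}q^{-2i}=p^{n_k}q^{-2k}$ for some
$k\ge i$. As $n_k>m_i$, this contradicts \eqref{e:gen}.

(b) For non-decreasing sequences write $\nn<\mm$ if $n_i<m_i$ at the last place where
they differ. Let $L_{\le\mm}$ and $L_{<\mm}$ be spanned by the normally ordered
$w(\nn,\ee)$ with $\nn\le\mm$ and $\nn<\mm$ respectively. A contraction lowers the
non-decreasing rearrangement of a sequence in this order. So both spaces are submodules
of the form $A_\Gamma$. We claim that
\begin{equation}\label{e:gr}
L_{\le\mm}/L_{<\mm}\cong W^\mm,\qquad\text{with $h_l^{(N)}$ acting as $h_l(\mm)$.}
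\end{equation}
Write $\mm=(\mm',m,\dots,m)$, with a last shell of length $j$. Then $\nn<\mm$ means
that either $\nn\in\Gamma(m,j-1)$, or $\nn=(\nn',m,\dots,m)$ with $\nn'<\mm'$.
Proposition \ref{p:shell} therefore identifies $L_{\le\mm}/L_{<\mm}$ with
$(L_{\le\mm'}/L_{<\mm'})\otimes V[p^{-m}q^{2N-2},j]$, and \eqref{e:gr} follows by
induction on $N$, the case $N=0$ being trivial.

A homogeneous component of $A^N_m$ is finite-dimensional. The spaces $L_{\le\mm}$ cut
out on it a finite filtration, whose quotients are the modules \eqref{e:gr} with
$m_N\le m$ and the given $\sum m_i$. By (a), different quotients have different joint
eigenvalues. Hence the generalized eigenspace for $\mm$ lies in $L_{\le\mm}$ and maps
isomorphically onto $L_{\le\mm}/L_{<\mm}$. In particular it is a true eigenspace. The
increasing union of the $A^N_m$ is $\wedge^NV(z)$, so this eigenspace is all of $E^\mm$.

(c) By \eqref{e:mac} and Lemma \ref{l:closed}, the vector
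$\Lambda(\Phi^\mm\otimes v_\ee)$ lies in $w(\mm,\ee)+L_{<\mm}$. It is a joint
eigenvector of the Hamiltonians, so by \eqref{e:gr} it lies in $E^\mm$. The isomorphism
$E^\mm\to L_{\le\mm}/L_{<\mm}$ takes these vectors to a base.
\end{proof}

\subsection{The module $W^\mm$}

The next Lemma is proved in the Appendix.

\begin{lemma}\label{l:irr}
Let $W=\bigotimes_kV[a_k,j_k]$ be a finite tensor product, and put
$\Sigma_k=\{a_kq^{2-2t}\mid 1\le t\le j_k\}$. If
$\Sigma_k\cap q^2\Sigma_{k'}=\emptyset$ for all $k\ne k'$, then $W$ is irreducible, with
the Drinfeld polynomials $P_i(u)=\prod_{k:\,j_k=i}(u-q^{i-2}a_k^{-1})$.
\end{lemma}

\begin{prop}\label{p:irr}
For generic $p$ the module $W^\mm$ is irreducible, with the Drinfeld polynomials
\eqref{e:P}.
\end{prop}

\begin{proof}
Here $\Sigma_k$ consists of the numbers $p^{-m_i}q^{2i-2}$ with $i$ in the $k$-th shell.
If two such numbers, for places $i<i'$ in different shells, had the ratio $q^{\pm2}$,
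then $p^{m_{i'}-m_i}=q^{2(i'-i\pm1)}$. This is excluded by \eqref{e:gen}. Now apply
Lemma \ref{l:irr} with $a_k=p^{-m_{r_k}}q^{2r_k-2}$ and $j_k=r_k-r_{k-1}$.
\end{proof}

\section{The level-0 action in the Fock space}

In this section $p\in\C^\times$ is arbitrary and $N$ is admissible for $d$. The space
$V_M^{N,d}$ is a homogeneous component of $A^N_{(N-M)/n}$, so it is a submodule.
Part (i) of the Theorem therefore reduces to the following statement.

\begin{prop}\label{p:lim}
The map $\iota_N:V_M^{N,d}\to\FC_M^d$ is bijective. The map
$\theta=\iota_{N+n}^{-1}\iota_N$ commutes with $U$, and
$\theta g_l^{(N)}=g_l^{(N+n)}\theta$.
\end{prop}

\begin{proof}
The map $\iota_N$ takes distinct base vectors to distinct base vectors. Let
$\|\mm\|=d$. If $\delta_i>0$ for some $i>nd$, then by \eqref{e:delta} the $d+1$ numbers
$\delta_i,\delta_{i-n},\dots,\delta_{i-nd}$ are positive, which is impossible. So
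$m_i=m_i^0$ for $i>N$. These places make up full shells, whose labels are forced. Also
$m_i\le m_i^0\le(N-M)/n$ for $i\le N$. Hence $\iota_N$ is onto.

Put $m=1+(N-M)/n$. Then $\theta f=f\wedge z^mv_n\wedge\dots\wedge z^mv_1$. As $\theta$ is
onto, $V_M^{N+n,d}$ is spanned by normally ordered wedges with $n$ exponents equal to
$m$. So it embeds in $A^{N+n}_{m,n}/A^{N+n}_{m,n-1}$. Under this embedding $\theta$
becomes a restriction of the map of Proposition \ref{p:shell} with $j=n$. The factor
$V[a,n]$ is trivial, so $\theta$ commutes with $U$. The constant by which the
Hamiltonians shift is $h_l(m^0_1,\dots,m^0_{N+n})-h_l(m^0_1,\dots,m^0_N)$, and it cancels
in the definition of $g_l^{(N+n)}$.
\end{proof}

\section{Decomposition of the Fock space}

Let $p$ be generic and $N$ admissible for $d$. By the proof of Proposition \ref{p:lim},
$\mm\mapsto\mm^{(N)}$ is a bijection from $\{\mm\in\MC[M]:\|\mm\|=d\}$ onto the set of
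sequences that occur in the base of $V_M^{N,d}$. Propositions \ref{p:eig}(b) and
\ref{p:lim} give
\[
\FC_M^d=\bigoplus_{\|\mm\|=d}\iota_N\bigl(E^{\mm^{(N)}}\bigr).
\]
The summand labelled by $\mm$ is isomorphic to $W^{\mm^{(N)}}$, and this is $W^\mm$
because the omitted shells are full. The operator $g_l$ acts on it by \eqref{e:ev}.

Two different sequences of $\MC[M]$ have different eigenvalues \eqref{e:ev}, as one sees
from Proposition \ref{p:eig}(a) with an $N$ admissible for both degrees. Hence
$\iota_N(E^{\mm^{(N)}})=\FC_M^\mm$, which proves (ii). Parts (iii) and (iv) are now
Propositions \ref{p:irr} and \ref{p:eig}(c). \qed

\appendix
\section{Appendix}

\subsection{Drinfeld generators and $\ell$-weights}

Let $q\ne1$ and $1\le i<n$. We normalize the Drinfeld generators as in \cite{TU}. Among
them are elements $F_{i,r}$ of the same weight as $F_i=F_{i,0}$, and an element
$H_{i,1}$ of weight zero with $[H_{i,1},F_{i,r}]=-(q+q^{-1})F_{i,r+1}$. With
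$\ad_j(x)=F_jx-q^{-1}xF_j$, the normalization is
\begin{equation}\label{e:E0}
E_0=(-1)^{i-1}\bigl(\ad_{n-1}\cdots\ad_{i+1}\,\ad_1\cdots\ad_{i-1}(F_{i,1})\bigr)K_0 .
\end{equation}
The coefficients of the Cartan currents
\[
\Psi_i(u)=K_i+(q-q^{-1})\sum_{r\ge1}[E_i,F_{i,r}]\,u^r
\]
commute with each other. The \emph{$\ell$-weights} of a finite-dimensional module are
the joint generalized eigenvalues of $(\Psi_1(u),\dots,\Psi_{n-1}(u))$, counted with
multiplicity.

Let $\psi(x)=(q-q^{-1}x)/(1-x)$. For $c\in\C^\times$ let $X_{i,c}$ be the $(n-1)$-tuple
with $\psi(q^icu)$ in the place $i$ and $1$ elsewhere. Put $X_{0,c}=X_{n,c}=1$.
The $X_{i,c}$ with $1\le i<n$ are multiplicatively independent. Indeed, comparison of
zeros and poles in a finite product $\prod_c\psi(cu)^{\nu_c}=1$ gives
$\nu_c=\nu_{q^2c}$ for all $c$, so that all $\nu_c$ vanish. A monomial in these
$X_{i,c}$ is \emph{dominant} if it has no negative exponent.

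We quote two facts about finite-dimensional modules of type 1.
\begin{itemize}
\item[(A)] The highest weight vector of an irreducible module has the $\ell$-weight
$\bigl(q^{\deg P_i}P_i(q^{-2}u)/P_i(u)\bigr)_i$, where the $P_i$ are monic polynomials
with non-zero roots \cite{CP}. This defines the Drinfeld polynomials. Thus the highest
$\ell$-weight is a dominant monomial, and a factor $X_{i,c}$ corresponds to the root
$q^{-i}c^{-1}$ of $P_i$.
\item[(B)] The $\ell$-weights of $W_1\otimes W_2$ are the products of those of $W_1$ and
$W_2$, with multiplicities \cite[\S2.4]{FR}.
\end{itemize}
Fact (B) follows from the triangular form of $\Delta\Psi_i(u)$ \cite{Da}, and it holds
whenever $q$ is not a root of unity; see also \cite{He}. It is unaffected by reversing
the coproduct or rescaling $u$.

The $\ell$-weights of $V_a$ are well known; we compute them to fix the normalization.
On $V_a$ the weights force $H_{i,1}$ to be diagonal, so $F_{i,r}=b^re_{i+1,i}$ for some
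$b$ and all $r\ge0$. We have $\ad_j(e_{i+1,j+1})=-q^{-1}e_{i+1,j}$ for $j<i$,
$\ad_j(e_{j,1})=e_{j+1,1}$ for $j>i$, and $e_{n,1}K_0=q^{-1}e_{n,1}$. So \eqref{e:E0}
gives $b=q^ia$. Then
\[
\Psi_i(u)=K_i+(q-q^{-1})\frac{bu}{1-bu}\,(e_{ii}-e_{i+1,i+1})
\]
acts as $\psi(bu)$ on $v_i$, as $\psi(q^2bu)^{-1}$ on $v_{i+1}$, and as $1$ on the other
base vectors. That is,
\begin{equation}\label{e:box}
v_\ep\in V_a\quad\text{has the $\ell$-weight}\quad X_{\ep,a}\,X_{\ep-1,q^2a}^{-1}.
\end{equation}

\subsection{Proof of Lemma \ref{l:irr}}

Let $q\ne1$. Consider first one factor $V[a,j]$, and put $c_t=aq^{2-2t}$. Its weight
spaces are lines, labelled by the $j$-element subsets $I\subset\{1,\dots,n\}$. It is a
quotient of $V_{c_1}\otimes\dots\otimes V_{c_j}$, and an $\ell$-weight at $u=0$ gives the
ordinary weight. So by (B) and \eqref{e:box} the line $I$ has the $\ell$-weight
\begin{equation}\label{e:col}
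\prod_{t=1}^jX_{\ep_t,c_t}\,X_{\ep_t-1,c_{t-1}}^{-1}
\end{equation}
for some ordering $(\ep_1,\dots,\ep_j)$ of $I$.

Suppose that \eqref{e:col} is dominant. If $\ep_t>1$, the factor
$X_{\ep_t-1,c_{t-1}}^{-1}$ must cancel, which requires $t>1$ and $\ep_{t-1}=\ep_t-1$.
Hence $\ep_1=1$. The other labels then exceed $1$, so $\ep_t=t$ for all $t$. Thus
$I=\{1,\dots,j\}$, and \eqref{e:col} equals $X_{j,c_j}$.

By (B), an $\ell$-weight of $W$ is a product of monomials \eqref{e:col}, one from each
factor. The $k$-th factor contributes numerators with parameters in $\Sigma_k$ and
denominators with parameters in $q^2\Sigma_k$. By hypothesis nothing cancels between
different factors. So the product is dominant only if each of the monomials is.
Therefore $W$ has at most one dominant $\ell$-weight, counted with multiplicity, namely
$\prod_kX_{j_k,\,a_kq^{2-2j_k}}$. By (A) every composition factor supplies a dominant
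$\ell$-weight. Hence $W$ is irreducible, and the roots of $P_i$ are the numbers
$q^{-i}(a_kq^{2-2i})^{-1}=q^{i-2}a_k^{-1}$ with $j_k=i$.

Finally let $q=1$. Then $V[a,j]$ is $\wedge^jV$ evaluated at $t=a$, and the hypothesis
says that the $a_k$ are distinct. By Lagrange interpolation, evaluation at these points
maps $\mathfrak{sl}_n[t^{\pm1}]$ onto $\bigoplus_k\mathfrak{sl}_n$, so $W$ is
irreducible. The element $(e_{ii}-e_{i+1,i+1})t^r$ acts on the highest weight vector by
$\sum_{k:\,j_k=i}a_k^r$. This is the meaning at $q=1$ of
$P_i(u)=\prod_{k:\,j_k=i}(u-a_k^{-1})$. \qed

\end{document}
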